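\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{q}{Question}
\newtheorem*{org}{Organisation}
\newtheorem*{notat}{Notation}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}

\title{Sums of squares and nonnegative forms of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $n\geq 3$. We study the least constant $\gamma$ such that $\gamma|x|^{2d}+p$ is a sum of squares for every form $p$ of degree $2d$ in $n$ variables with $|p|\leq 1$ on the unit sphere. This constant measures the worst relative error of the sum of squares relaxation on the sphere. We prove that it grows like $d^{(n-2)/4}$, up to a factor $\sqrt{\log d}$. More generally, if the multiplier $|x|^{2r}$ is allowed, where $0\leq r\leq d$, then the same estimates hold with $d/(r+1)$ in place of $d$. In particular, the relative error stays bounded if and only if $r$ is at least proportional to $d$.
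\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be the unit sphere of $\R^n$ and let $\Pc_k$ be the space of real forms of degree $k$, regarded as functions on $S$. Equivalently, $\Pc_k$ consists of the polynomials of degree at most $k$ that have the parity of $k$. The sums of squares of elements of $\Pc_k$ form a closed convex cone $\Sigma_k\subset\Pc_{2k}$, and multiplication by $|x|^2$ shows that $\Sigma_k\subset\Sigma_{k+1}$. The constant $1$ is an interior point of $\Sigma_k$, so
$$\|p\|_{\Sigma_k}=\min\{C: C+p\in\Sigma_k \text{ and } C-p\in\Sigma_k\}$$
is a norm on $\Pc_{2k}$. It dominates the supremum norm on $S$, and the gap between the two is measured by
$$\gamma_n(d,r)=\max\{\|p\|_{\Sigma_{d+r}}: p\in\Pc_{2d},\ \|p\|_\infty\leq1\}.$$
This quantity also describes the sum of squares hierarchy for minimizing a form on the sphere. If $p_{\mathrm{sos}}=\max\{c:p-c\in\Sigma_{d+r}\}$, then rescaling the range of $p$ to $[-1,1]$ gives
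$$\sup_{p}\frac{\min p-p_{\mathrm{sos}}}{\max p-\min p}=\frac{\gamma_n(d,r)-1}{2},$$
where $p$ runs over the nonconstant elements of $\Pc_{2d}$.

By a theorem of D. Hilbert \cite{Hi}, $\gamma_n(d,0)=1$ exactly when $n\leq2$, $d=1$ or $(n,d)=(3,2)$. The quantitative theory has mostly dealt with a fixed degree and a growing number of variables. In that regime G. Blekherman \cite{Bl} showed that sums of squares fill a vanishing part of the cone of nonnegative forms, and worst case bounds were given by J. Nie \cite{Ni} and by V. Bhattiprolu et al.\ \cite{BG}. A second line of work lets $r\to\infty$. It starts from the uniform denominators of B. Reznick \cite{Re} and includes the estimate $\gamma_n(d,r)=1+O_{n,d}(r^{-2})$ of K. Fang and H. Fawzi \cite{FF}. For related hierarchies, L. Slot \cite{Sl} and F. Bach and A. Rudi \cite{BR} made the dependence on the degree explicit once the level is a sufficiently large multiple of the degree. These results do not describe Hilbert's original setting, in which $r=0$ and the number of variables is fixed.

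\begin{q}
For fixed $n\geq3$, is $\gamma_n(d,0)$ bounded as $d\to\infty$? If not, how fast does it grow, and how large must $r$ be to make $\gamma_n(d,r)$ bounded?
\end{q}

To our knowledge even the first part was open for every $n\geq 3$. The answer depends on the single parameter
$$\Lambda=\frac{d}{r+1}.$$

\begin{theo}\label{lower}
Let $n\geq3$. There is $c(n)>0$ such that for all $d\geq1$ and $0\leq r\leq d$,
$$\gamma_n(d,r)\geq c(n)\frac{\Lambda^{\frac{n-2}{4}}}{\sqrt{\log(2+\Lambda)}}.$$
\end{theo}

The exponent can be explained as follows. Locally, an element of $\Pc_{2d}$ looks like a function with spectrum in a ball of radius $2d$ in $\R^{n-1}$. Since the ball is curved, a frequency near its boundary is a sum of two frequencies of length at most $d+r$ in essentially one way. The boundary thus splits into about $\Lambda^{(n-2)/2}$ caps that a sum of squares must treat separately, while in the supremum norm they enjoy square root cancellation. O. F. Brevig and K.--M. Perfekt \cite{BP} used this effect of curvature to disprove weak factorization in the Paley--Wiener space of a disc. Our proof detects it by integrating over an orbit of the orthogonal group in the complexified sphere.

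The usual source of upper bounds is the kernel method of \cite{Re,FF}, which averages certificates in one variable. We will see that it gives the exponent $(n-2)/2$. The main work of the paper is to halve this exponent.

\begin{theo}\label{upper}
Let $n\geq3$. There is $C(n)<\infty$ such that for all $d\geq1$ and $0\leq r\leq d$,
$$\gamma_n(d,r)\leq C(n)\Lambda^{\frac{n-2}{4}}.$$
\end{theo}

The two theorems determine the exponent for all $n$ and $r\leq d$. We do not know whether the logarithm in Theorem \ref{lower} can be removed. They have the following consequences.

\begin{cor}\label{cons}
Let $n\geq3$. There are $c,C>0$, depending only on $n$, such that the following hold.
\begin{enumerate}
\item Let $d\geq 2$. Every form of degree $2d$ whose values on $S$ lie in $[1-\epsilon,1+\epsilon]$ is a sum of squares if $\epsilon\leq c\,d^{-(n-2)/4}$. This is false if $\epsilon\geq Cd^{-(n-2)/4}\sqrt{\log d}$.
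\item For integers $0\leq r_d\leq d$, the sequence $\gamma_n(d,r_d)$ is bounded if and only if $\liminf r_d/d>0$.
\item Every linear functional $L$ on $\Pc_{2d}$ with $L(1)=1$ and $L\geq0$ on $\Sigma_d$ is represented by a signed measure on $S$ of total variation at most $Cd^{(n-2)/4}$. The exponent cannot be lowered.
\end{enumerate}
\end{cor}

\begin{org}
Section \ref{sec2} recalls facts on spherical harmonics and proves Theorem \ref{lower}. Section \ref{sec3} builds certificates from zonal kernels. In Section \ref{sec4} we factor the harmonics of highest degree and prove Theorem \ref{upper} and Corollary \ref{cons}.
\end{org}

\begin{notat}
Throughout, $n\geq3$ and $\lambda=(n-2)/2$. The constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend only on $n$. We write $z\cdot w=\sum z_iw_i$ on $\mathbb{C}^n$, and $\Delta$ for the forward difference of a sequence. We fix a smooth increasing function $\eta$ on $\R$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$.
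\end{notat}

\section{Definitions and proof of Theorem \ref{lower}}\label{sec2}
The standard facts in this paragraph can be found in \cite{DX}. Let $\sigma$ be the invariant probability measure on $S$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\sigma)$. The spaces $H_j$ of complex spherical harmonics of degree $j$ are pairwise inequivalent irreducible representations of $O(n)$, of dimension $h_j\approx(j+1)^{2\lambda}$. We write $f_j$ for the component of $f$ in $H_j$. For a real orthonormal basis $(Y_i)$ of $H_j$,
\begin{equation}\label{addition}
\sum_iY_i(x)Y_i(z)=h_jR_j(x\cdot z),
\end{equation}
where $R_j$ is the Gegenbauer polynomial of index $\lambda$, normalized by $R_j(1)=1$. Consequently
\begin{equation}\label{nik}
\|f\|_\infty^2\leq\dim\Pc_k\,\|f\|_2^2,\quad f\in\Pc_k,
\end{equation}
with equality for a reproducing kernel of $\Pc_k$. Here $\dim\Pc_k\approx(k+1)^{n-1}$.

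Let
$$Q=\{\zeta=a+ib: a,b\in S,\ a\cdot b=0\},$$
with its $O(n)$-invariant probability measure $d\zeta$. For $0<\tau\leq1$ and $\zeta\in Q$, the point
$$\zeta_\tau=a\cosh\tau+ib\sinh\tau$$
lies on the complex quadric $z\cdot z=1$. A polynomial that vanishes on $S$ is divisible by $z\cdot z-1$. Hence $f(\zeta_\tau)$ is well defined for a polynomial function $f$ on $S$. The identity below is the spherical case of Gutzmer's formula, see \cite{La}.

\begin{lm}\label{gutzmer}
For every polynomial $f$ on $S$,
$$\int_Q|f(\zeta_\tau)|^2d\zeta=\sum_j\kappa_j\|f_j\|_2^2,\qquad \kappa_j=R_j(\cosh2\tau)\approx e^{2j\tau}(1+j\tau)^{-\lambda}.$$
In particular, $1\lesssim\kappa_j\lesssim\kappa_k$ whenever $j\leq k$.
\end{lm}
\begin{proof}
The left hand side is an invariant Hermitian form. By Schur's lemma it equals $\sum\kappa_j\|f_j\|_2^2$ for some numbers $\kappa_j$. Continue \eqref{addition} to the pair $\zeta_\tau,\overline{\zeta_\tau}$. Since $\zeta_\tau\cdot\overline{\zeta_\tau}=\cosh2\tau$, we get
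\begin{equation}\label{variance}
\sum_i|Y_i(\zeta_\tau)|^2=h_jR_j(\cosh2\tau),
\end{equation}
which identifies $\kappa_j$. Laplace's integral for $R_j$ reads
$$R_j(\cosh2\tau)=c_\lambda e^{2j\tau}\int_0^\pi\Big(1-(1-e^{-4\tau})\sin^2\frac\theta2\Big)^j\sin^{2\lambda-1}\theta\,d\theta.$$
For $\tau\leq1$, the expression in parentheses lies between $e^{-C\tau\theta^2}$ and $e^{-c\tau\theta^2}$. This gives the size of $\kappa_j$.
\end{proof}

The next lemma is the obstruction to being a sum of squares.

\begin{lm}\label{necessary}
If $p\in\Pc_{2k}$ and $\phi\in\Pc_r$, then
$$\int_Q|\phi(\zeta_\tau)|^2|p(\zeta_\tau)|\,d\zeta\lesssim\kappa_{k+r}\|p\|_{\Sigma_k}\|\phi\|_2^2.$$
\end{lm}
\begin{proof}
If $u=\sum_i u_i^2$ with $u_i\in\Pc_{k+r}$, then Lemma \ref{gutzmer} gives
$$\int_Q|u(\zeta_\tau)|\,d\zeta\leq\sum_i\int_Q|u_i(\zeta_\tau)|^2d\zeta\lesssim\kappa_{k+r}\int_Su\,d\sigma.$$
Apply this to $u^\pm=\phi^2(\|p\|_{\Sigma_k}\pm p)$ and add the two estimates, using that $2\phi^2p=u^+-u^-$.
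\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Since $\gamma_n(d,r)\geq1$, we may assume that $\Lambda\geq4$. Set $\tau=1/(r+1)$ and $j=2d-2r$. Let $\phi$ be a reproducing kernel of $\Pc_r$, normalized by $\|\phi\|_\infty=1$. By \eqref{nik}, applied to $\phi$ and to $\phi^2$,
\begin{equation}\label{phi}
\int_S\phi^4d\sigma\approx\int_S\phi^2d\sigma\approx(r+1)^{1-n}.
\end{equation}
Let $G=h_j^{-1/2}\sum_i\xi_iY_i\in H_j$, where the $\xi_i$ are independent standard real Gaussian variables, and put $p=\phi^2G\in\Pc_{2d}$.

By \eqref{variance}, $\mathbb{E}|G(\zeta_\tau)|^2=\kappa_j$. The real and imaginary parts of $G(\zeta_\tau)$ are centered Gaussian variables, so $\mathbb{E}|G(\zeta_\tau)|\gtrsim\kappa_j^{1/2}$. We take expectations in Lemma \ref{necessary} with $k=d+r$, and we apply Lemma \ref{gutzmer} to $\phi^2$. This gives
$$\kappa_j^{1/2}\int_S\phi^4d\sigma\lesssim\kappa_j^{1/2}\int_Q|\phi(\zeta_\tau)|^4d\zeta\lesssim\kappa_{d+2r}\,\gamma_n(d,r)\,\mathbb{E}\|p\|_\infty\int_S\phi^2d\sigma.$$
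Since $r\tau\leq1$ and $d\tau=\Lambda$, we have $\kappa_j^{1/2}\approx e^{2\Lambda}\Lambda^{-\lambda/2}$ and $\kappa_{d+2r}\approx e^{2\Lambda}\Lambda^{-\lambda}$. Therefore
$$\gamma_n(d,r)\,\mathbb{E}\|p\|_\infty\gtrsim\Lambda^{\lambda/2}.$$

It remains to estimate $\|p\|_\infty$. For each $x\in S$, the variable $G(x)$ is standard Gaussian. Apply \eqref{nik} to $p^q$, where $q$ is a positive integer. By \eqref{phi} and $|\phi|\leq1$,
$$\mathbb{E}\|p\|_\infty^{2q}\lesssim(dq)^{n-1}(2q)^q\int_S\phi^2d\sigma\lesssim(q\Lambda)^{n-1}(2q)^q.$$
With $q=\lceil\log\Lambda\rceil$ we obtain $\mathbb{E}\|p\|_\infty\lesssim\sqrt{\log\Lambda}$, and the theorem follows.
\end{proof}

\section{Zonal certificates}\label{sec3}
For functions of one linear form, nonnegativity is certified with no loss of degree. This is classical, and we include the argument.

\begin{lm}\label{zonal}
Let $K$ be an even polynomial of degree at most $2k$ with $K\geq0$ on $[-1,1]$. Then $x\mapsto K(x\cdot z)$ belongs to $\Sigma_k$ for every $z\in S$.
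\end{lm}
\begin{proof}
Write $K(t)=\sum c_it^{2i}$. The binary form $\sum c_iu^{2i}(u^2+v^2)^{k-i}$ is nonnegative, so it is a sum of squares of binary forms $E(u,v^2)+vO(u,v^2)$ of degree $k$. Averaging over $v\mapsto-v$ writes it as a sum of terms $E^2+v^2O^2$. Now substitute $u=x\cdot z$ and $v^2=|x|^2-(x\cdot z)^2$. The latter is a sum of squares of linear forms.
\end{proof}

For $k\geq1$ and $1\leq s\leq2k+1$, define the smooth truncation
$$U_{k,s}p=\sum_j\eta\Big(\frac{2k+1-j}{s}\Big)p_j.$$
It removes all degrees above $2k$ and preserves all degrees up to $2k+1-s$.

\begin{lm}\label{trunc}
For every real even polynomial $p$ on $S$,
$$\|U_{k,s}p\|_{\Sigma_k}\lesssim(k/s)^\lambda\|p\|_\infty.$$
\end{lm}
\begin{proof}
Let $K$ be the even part of $\sum_j\eta((2k+1-j)/s)h_jR_j$. Then $\deg K\leq2k$ and $U_{k,s}p(x)=\int_SK(x\cdot z)p(z)d\sigma(z)$. Put $\epsilon=1/k$ and $w(\theta)=(|\sin\theta|+\epsilon)^{2\lambda}$.

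\textbf{Step 1.} We show that
\begin{equation}\label{kernel}
\int_0^\pi|K(\cos\theta)|w(\theta)d\theta\lesssim(k/s)^\lambda.
\end{equation}
For $|u|<1$ the Poisson kernel is
$$P(u,\theta)=\sum_{j\geq0}u^jh_jR_j(\cos\theta)=\frac{1-u^2}{(1-ue^{i\theta})^{\lambda+1}(1-ue^{-i\theta})^{\lambda+1}}.$$
Take $u=e^{-\epsilon+it}$ with $0\leq t\leq\pi/2$. Splitting the integral at $\theta=2(\epsilon+t)$, we get
$$\int_0^\pi|P(u,\theta)|w(\theta)d\theta\lesssim(\epsilon+t)\int_0^\pi\frac{(\epsilon+t+\theta)^{\lambda-1}}{(\epsilon+|t-\theta|)^{\lambda+1}}d\theta\lesssim(1+kt)^\lambda.$$
By the symmetries $u\mapsto\overline u$ and $(u,\theta)\mapsto(-u,\pi-\theta)$, the bound $(1+k|t|)^\lambda$ holds for all $|t|\leq\pi$.

For $j\in\mathbb{Z}$ let $\alpha_j=\eta((2k+1-j)/s)\eta(1+j/k)e^{j/k}$. Then $\sum|\alpha_j|\lesssim k$, and $\sum|\Delta^q\alpha_j|\lesssim s^{1-q}$ for $1\leq q\leq n+1$. Hence $\widehat\alpha(t)=\sum\alpha_je^{-ijt}$ satisfies
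$$|\widehat\alpha(t)|\lesssim k(1+k|t|)^{-1}(1+s|t|)^{-n},\quad |t|\leq\pi.$$
Before passing to its even part, the kernel equals $\frac1{2\pi}\int_{-\pi}^\pi\widehat\alpha(t)P(e^{-\epsilon+it},\theta)dt$. The left hand side of \eqref{kernel} is therefore at most a constant times
$$\int_{-\pi}^\pi k(1+k|t|)^{\lambda-1}(1+s|t|)^{-n}dt\lesssim(k/s)^\lambda,$$
where we used that $0<\lambda<n$.

\textbf{Step 2.} We majorize $|K|$ by a polynomial. Let $N=\lceil k/n\rceil$ and $E(\theta)=\big(\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\big)^2$. The function
$$J(\theta)=k\big(E(\theta-\pi/N)+E(\theta)+E(\theta+\pi/N)\big)^n$$
is an even trigonometric polynomial of degree at most $k$, and $J(\theta)\approx k(1+k|\theta|)^{-2n}$ on $[-\pi,\pi]$. The kernel $V(\theta)=\sum_j\eta(3-|j|/k)e^{ij\theta}$ reproduces $K(\cos\theta)$ and satisfies $|V|\lesssim J$. Thus, for a suitable constant $C$,
$$|K(\cos\theta)|\leq C\int_{-\pi}^\pi|K(\cos\theta')|J(\theta-\theta')d\theta'.$$
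The right hand side is an even, $\pi$-periodic trigonometric polynomial. It therefore equals $K^*(\cos\theta)$ for an even polynomial $K^*$ of degree at most $k$. We have $w(\theta)\leq w(\theta')(1+k|\theta-\theta'|)^{2\lambda}$, with the distance taken modulo $2\pi$. So \eqref{kernel} gives
$$C^*:=\int_SK^*(x\cdot z)d\sigma(z)\lesssim(k/s)^\lambda.$$

\textbf{Step 3.} Suppose that $\|p\|_\infty\leq1$. For every $z\in S$, Lemma \ref{zonal} shows that $K^*(x\cdot z)\pm p(z)K(x\cdot z)$ lies in $\Sigma_k$ as a function of $x$. Integrating in $z$ gives $C^*\pm U_{k,s}p\in\Sigma_k$.
\end{proof}

Taking $k=d+r$ and $s=2r+1$, we obtain the preliminary bound
\begin{equation}\label{crude}
\gamma_n(d,r)\lesssim\Lambda^\lambda,\quad 0\leq r\leq d.
\end{equation}

\section{The top harmonics and proof of Theorem \ref{upper}}\label{sec4}
By \eqref{crude}, and since $\Lambda\geq1/2$, we may assume throughout this section that $\Lambda$ exceeds a large constant depending on $n$. We set
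$$s=\sqrt{d(r+1)},\qquad M=6n.$$
Then $s^2\geq d$, and $s/d=(r+1)/s=\Lambda^{-1/2}$ is small. Lemma \ref{trunc} already gives the desired bound $\Lambda^{\lambda/2}$ for $U_{d,s}p$. We will write the remainder $p-U_{d,s}p$ as an average of products of two polynomials that are concentrated near a great circle.

For $\zeta=a+ib\in Q$ put
$$\ell_\zeta(z)=\zeta\cdot z,\qquad y_\zeta(z)=z-(a\cdot z)a-(b\cdot z)b.$$
Since $\zeta\cdot\zeta=0$, we have $\ell_\zeta^k\in H_k$. For $z\in S$,
\begin{equation}\label{geom}
|y_\zeta(z)|^2=1-|\ell_\zeta(z)|^2,\qquad |z-a|^2=|y_\zeta(z)|^2+|1-\ell_\zeta(z)|^2.
\end{equation}
For $0\leq u\leq 1$, the event $|y_\zeta(z)|\leq u$ has probability $u^{2\lambda}$. This holds both with respect to $z$ for fixed $\zeta$, and with respect to $\zeta$ for fixed $z$.

The function $\ell_\zeta^d$ lives at distance $d^{-1/2}$ from a great circle. The $r$ spare degrees allow us to reduce this width to $1/s$.

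\begin{lm}\label{profile}
There is a real polynomial $\omega$ of degree at most $r/2$ such that $\Omega_\zeta=\omega(y_\zeta\cdot y_\zeta)$ has the following properties for $z\in S$.
\begin{enumerate}
\item If $|y_\zeta(z)|\leq1/s$, then $\Omega_\zeta(z)\gtrsim1$.
\item If $z'\in\mathbb{C}^n$ and $|z'-z|\leq2/s$, then
$$|\Omega_\zeta(z')|\lesssim(1+s|y_\zeta(z)|)^{-M}e^{d|y_\zeta(z)|^2/64}.$$
\end{enumerate}
\end{lm}
\begin{proof}
Let $N$ be the largest odd integer with $M(N-1)\leq r$, so that $r+1\leq2MN$. The function $J(u)=\sin(N\arcsin u)/(Nu)$ is an even polynomial of degree $N-1$. Put $\epsilon=1/(32M)$ and define $\omega$ by
$$\omega(v^2)=J(\epsilon sv/N)^M.$$
Since $J\geq1/2$ on $[0,\epsilon/N]$, (1) holds.

For complex $u$ with $|\operatorname{Im}u|\lesssim1/N$ we have
\begin{equation}\label{cheb}
|J(u)|\lesssim(1+N|u|)^{-1}e^{4N|u|^2}.
\end{equation}
Indeed, if $|u|\leq1/2$, then $N\arcsin u$ has bounded imaginary part and modulus at most $2N|u|$. If $|u|\geq1/2$, then the Chebyshev polynomial $\pm\sin(N\arcsin u)$ has modulus at most $(1+2|u|)^N\leq e^{4N|u|^2}$.

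Write $y=y_\zeta(z)$, and let $v$ be the square root of $y_\zeta(z')\cdot y_\zeta(z')$ that is closest to $|y|$. Then $|v^2-|y|^2|\lesssim|y|/s+1/s^2$, which gives $|v-|y||\lesssim1/s$. Hence \eqref{cheb} applies to $u=\epsilon sv/N$. We have $1+N|u|\approx1+s|y|$ and
$$4MN|u|^2\leq\frac{8M\epsilon^2s^2|y|^2}{N}+O(1)\leq\frac{d|y|^2}{64}+O(1).$$
This proves (2).
\end{proof}

Define $\Theta_{k,\zeta}=\Omega_\zeta^2\ell_\zeta^k$. This polynomial has degree at most $k+2r$ and the parity of $k$. Rotation by an angle $\theta$ in the plane of $a$ and $b$ multiplies it by $e^{ik\theta}$, so it is orthogonal to all polynomials of degree less than $k$. Thus
\begin{equation}\label{window}
\Theta_{k,\zeta}\in H_k\oplus\dots\oplus H_{k+2r}.
\end{equation}

We call a sequence $(\beta_k)_{k\in\mathbb{Z}}$ a \emph{bump of order} $L$ if it is supported in $|k-2d|\leq3s$ and $|\Delta^j\beta_k|\lesssim s^{-j}$ for $0\leq j\leq L$. For a real skew-symmetric matrix $X$, we write $D_Xu(z)=\frac{d}{dt}u(e^{tX}z)|_{t=0}$.

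\begin{lm}\label{packet}
Let $\zeta=a+ib\in Q$, $\|X\|\leq1$, $\mu=b\cdot Xa$, $0\leq q\leq n$ and $z\in S$.
\begin{enumerate}
\item If $\beta$ is a bump of order $M$, then
$$\Big|(D_X-2id\mu)^q\sum_k\beta_k\Theta_{k,\zeta}(z)\Big|\lesssim s^{q+1}(1+s|z-a|)^{-4n}.$$
\item If $|l-2d|\leq3s$ and $0\leq j\leq2n$, then
$$\big|(D_X-2id\mu)^q\big((\ell_\zeta-1)^j\ell_\zeta^l\big)(z)\big|\lesssim s^{q-j}(1+s|z-a|)^{3n}.$$
\end{enumerate}
\end{lm}
\begin{proof}
For a polynomial $u$, the number $(D_X-2id\mu)^qu(z)$ is the $q$-th derivative at $0$ of the entire function $t\mapsto e^{-2id\mu t}u(e^{tX}z)$. We use Cauchy's estimate on the disc
$$|t|\leq s^{-1}(1+s|z-a|)^{-1}.$$
Put $y=y_\zeta(z)$ and $w_t=e^{-i\mu t}\ell_\zeta(e^{tX}z)$. The derivative of $w_t$ at $t=0$ is $\zeta\cdot Xz-i\mu\,\zeta\cdot z$. This is a linear function of $z$ that vanishes at $a$. Hence, on the disc,
$$|w_t-w_0|\lesssim|t||z-a|+|t|^2\lesssim s^{-2}\leq d^{-1}.$$
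Together with \eqref{geom}, this gives $|w_t|^k\lesssim e^{-d|y|^2/2}$ for $d\leq k\leq3d$.

For (1), the entire function in question is
$$\Omega_\zeta(e^{tX}z)^2\sum_k\beta_ke^{i(k-2d)\mu t}w_t^k.$$
Since $|t|\leq1/s$, the coefficients $\beta_ke^{i(k-2d)\mu t}$ again form a bump of order $M$. Estimating the sum directly, and also after $M$ summations by parts, we find that it is
$$\lesssim s\,e^{-d|y|^2/2}(1+s|1-w_0|)^{-M}.$$
By Lemma \ref{profile} (2) and \eqref{geom}, the entire function is $\lesssim s(1+s|z-a|)^{-M}$ on the disc. Cauchy's estimate gives (1), because $M-q\geq4n$.

For (2), the entire function is $(e^{i\mu t}w_t-1)^je^{i(l-2d)\mu t}w_t^l$. On the disc it is $\lesssim s^{-j}(1+s|z-a|)^j$, and $q+j\leq3n$.
\end{proof}

We can now define the factorization. Let $\chi_k=\eta(3-|k-2d|/s)$. This is a bump of order $M$, equal to $1$ for $|k-2d|\leq2s$. With $A=(ds)^{2\lambda}$, set for $f\in L^2(\sigma)$
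$$F_\zeta f=A\,\Omega_\zeta\sum_k\chi_k\langle f,\Theta_{k,\zeta}\rangle\ell_\zeta^{k-d},\qquad g_\zeta=\Omega_\zeta\ell_\zeta^d,$$
and
\begin{equation}\label{T}
Tf=\int_Q(F_\zeta f)\,g_\zeta\,d\zeta=A\sum_k\chi_k\int_Q\langle f,\Theta_{k,\zeta}\rangle\Theta_{k,\zeta}\,d\zeta.
\end{equation}
The operator $T$ is positive and commutes with $O(n)$, so it acts on each $H_l$ by a scalar $m_l\geq0$. By Lemma \ref{profile}, $|g_\zeta|\lesssim(1+s|y_\zeta|)^{-M}$ on $S$. In particular,
\begin{equation}\label{nu}
\nu:=\int_Q|g_\zeta(x)|^2d\zeta\lesssim s^{-2\lambda},
\end{equation}
and $\nu$ does not depend on $x\in S$, by invariance.

The next lemma is where the square root is gained. Its proof uses the almost orthogonality of wave packets, as in \cite{CF}.

\begin{lm}\label{main}
The following hold.
\begin{enumerate}
\item For all $f\in L^2(\sigma)$ and $x\in S$,
$$\int_Q|F_\zeta f(x)|^2d\zeta\lesssim d^{2\lambda}s^{n-1}\int_S\frac{|f(z)|^2}{(1+s|z-x|)^n}d\sigma(z).$$
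\item $|\Delta^jm_l|\lesssim s^{-j}$ for $|l-2d|\leq3s$ and $0\leq j\leq2n$.
\item $m_l\gtrsim1$ for $|l-2d|\leq3s/2$.
\end{enumerate}
\end{lm}
\begin{proof}
Fix $x\in S$. Replacing $\zeta$ by $e^{i\theta}\zeta$ multiplies $F_\zeta f$ by $e^{-id\theta}$ and $g_\zeta$ by $e^{id\theta}$. In the integrals at the point $x$ we may therefore replace each $\zeta$, outside a null set, by the multiple $a+ib$ for which $\rho=\ell_\zeta(x)$ is positive. Then $a\cdot x=\rho$ and $b\cdot x=0$. Put
$$v_\zeta=\rho b\in x^\perp,\qquad\delta_\zeta=|y_\zeta(x)|=\sqrt{1-\rho^2}.$$
For a unit vector $e\perp x$, let $D_e=D_X$ with $X=ex^T-xe^T$. For this $X$ we have $b\cdot Xa=e\cdot v_\zeta$.

\textbf{Step 1.} We have $F_\zeta f(x)=\langle f,\psi_\zeta\rangle$, where
$$\psi_\zeta=A\,\Omega_\zeta(x)\rho^{d/2}\sum_k\chi_k\rho^{k-3d/2}\Theta_{k,\zeta}.$$
Near the support of $\chi$ we have $k-3d/2\geq d/4$, and hence
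$$|\Delta^j\rho^{k-3d/2}|\leq(1-\rho)^j\rho^{d/4}\lesssim d^{-j}.$$
Thus $\chi_k\rho^{k-3d/2}$ is a bump of order $M$. Moreover $|\Omega_\zeta(x)|\rho^{d/2}\lesssim(1+s\delta_\zeta)^{-6n}$ and $|x-a|\leq\sqrt2\,\delta_\zeta$. So Lemma \ref{packet} (1) gives, for $0\leq q\leq n$,
\begin{equation}\label{psi}
|(D_e-2id\,e\cdot v_\zeta)^q\psi_\zeta(z)|\lesssim As^{q+1}(1+s\delta_\zeta)^{-2n}(1+s|z-x|)^{-4n}.
\end{equation}

\textbf{Step 2.} Suppose that $u$ is smooth on $S$, that $v\in x^\perp$, and that
\begin{equation}\label{test}
|(D_e-2id\,e\cdot v)^qu(z)|\leq Hs^q(1+s|z-x|)^{3n}
\end{equation}
for all $z\in S$, all $0\leq q\leq n$ and all unit vectors $e\perp x$. We claim that
\begin{equation}\label{schur}
\int_Q|\langle u,\psi_\zeta\rangle|\,d\zeta\lesssim H.
\end{equation}
Choose $e$ with $e\cdot(v-v_\zeta)=|v-v_\zeta|$. Since $\int_SD_eh\,d\sigma=0$ for every smooth $h$,
$$(-2id|v-v_\zeta|)^q\langle u,\psi_\zeta\rangle=\int_S\big(D_e-2id\,e\cdot(v-v_\zeta)\big)^q(u\overline{\psi_\zeta})\,d\sigma.$$
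We expand the right hand side by Leibniz's rule and apply \eqref{psi} and \eqref{test}. Using $q=0$ and $q=n$, together with $As^{2-n}=d^{2\lambda}$, we get
$$|\langle u,\psi_\zeta\rangle|\lesssim Hd^{2\lambda}(1+s\delta_\zeta)^{-2n}\Big(1+\frac ds|v-v_\zeta|\Big)^{-n}.$$
The set where $\rho<1/2$ contributes $\lesssim Hd^{2\lambda}s^{-2n}\leq H$ to the integral in \eqref{schur}. Conditionally on $\rho$, the vector $b$ is uniformly distributed on the unit sphere of $x^\perp$, which has dimension $2\lambda$. For $\rho\geq1/2$, the average in $b$ of the last factor is therefore $\lesssim(s/d)^{2\lambda}$. Finally, the integral of $(1+s\delta_\zeta)^{-2n}$ is $\lesssim s^{-2\lambda}$. This proves \eqref{schur}.

\textbf{Step 3.} Let $W(z)=(1+s^2|z-x|^2)^{n/2}$, so that $|D_e^qW|\lesssim s^qW$. By \eqref{psi}, the function $u=W\psi_{\zeta'}$ satisfies \eqref{test} with $v=v_{\zeta'}$ and $H\lesssim As$. By \eqref{schur} and Schur's test, the Gram operator of the family $W^{1/2}\psi_\zeta$ has norm $\lesssim As$ on $L^2(Q)$. Hence
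$$\int_Q|\langle f,\psi_\zeta\rangle|^2d\zeta\lesssim As\int_S|f|^2W^{-1}d\sigma.$$
This is (1), because $As=d^{2\lambda}s^{n-1}$.

\textbf{Step 4.} Take $\zeta_0=x+ib_0\in Q$ and $u=(\ell_{\zeta_0}-1)^j\ell_{\zeta_0}^l$. Since $\ell_{\zeta_0}^k\in H_k$ and $\ell_{\zeta_0}(x)=1$, we have $Tu(x)=\Delta^jm_l$. By Lemma \ref{packet} (2), $u$ satisfies \eqref{test} with $v=b_0$ and $H\lesssim s^{-j}$. As $|g_\zeta(x)|\lesssim1$, statement (2) follows from \eqref{T} and \eqref{schur}.

\textbf{Step 5.} Taking the trace of $T$ on $H_l$ gives
$$h_lm_l=A\sum_k\chi_k\|(\Theta_{k,\zeta})_l\|_2^2$$
for any fixed $\zeta$. If $k\leq3d$, then $|\Theta_{k,\zeta}|\gtrsim1$ on the set $|y_\zeta|\leq1/s$, so $\|\Theta_{k,\zeta}\|_2^2\gtrsim s^{-2\lambda}$. Let $|l-2d|\leq3s/2$. Then $\chi_k=1$ for $l\leq k\leq l+2r$, and \eqref{window} gives
$$\sum_{l'=l}^{l+4r}h_{l'}m_{l'}\geq A\sum_{k=l}^{l+2r}\|\Theta_{k,\zeta}\|_2^2\gtrsim(r+1)d^{2\lambda}.$$
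Thus $m_{l'}\gtrsim1$ for some $l'\in[l,l+4r]$. By (2), $|m_l-m_{l'}|\lesssim r/s\leq\Lambda^{-1/2}$. Since $\Lambda$ is large, (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $p\in\Pc_{2d}$ with $\|p\|_\infty\leq1$, and put $p^\sharp=p-U_{d,s}p$. By Lemma \ref{trunc}, it is enough to show that $\|p^\sharp\|_{\Sigma_{d+r}}\lesssim(d/s)^\lambda=\Lambda^{\lambda/2}$.

\textbf{Step 1.} We invert $T$ on $p^\sharp$. The sequence
$$\beta_l=\Big(1-\eta\Big(\frac{2d+1-l}{s}\Big)\Big)\eta\Big(\frac{2d+s-l}{s}\Big)$$
is supported in $|l-2d|\leq s$, and $p^\sharp=\sum\beta_lp_l$. By Lemma \ref{main} (2) and (3), the sequence $\varphi_l=\beta_l/m_l$, extended by zero, is a bump of order $2n$. Set $f=\sum\varphi_lp_l$. Then $f\in\Pc_{2d}$, $\|f\|_2\lesssim1$ and $Tf=p^\sharp$.

We bound the local $L^2$ norms of $f$ by the method of finite propagation speed \cite{CGT}. The operator $C_t=\cos(t\sqrt{-\Delta_S+\lambda^2})$, where $\Delta_S$ is the Laplacian of $S$, multiplies $H_l$ by $\cos((l+\lambda)t)$. It is a contraction on $L^2(\sigma)$ and enlarges supports by geodesic distance at most $|t|$. Hence, for every cap $B$ of radius $1/s$,
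$$\|C_tp\|_{L^2(B)}\lesssim(|t|+1/s)^{(n-1)/2}.$$
The function $\widehat\varphi(t)=\sum\varphi_le^{-ilt}$ satisfies $|\widehat\varphi(t)|\lesssim s(1+s|t|)^{-2n}$ for $|t|\leq\pi$. Since $2\lambda$ is an integer and $\varphi_{-l-2\lambda}=0$ for $l\geq0$,
$$f=\frac1\pi\int_{-\pi}^\pi\widehat\varphi(t)e^{-i\lambda t}\,C_tp\,dt.$$
Minkowski's inequality gives $\|f\|_{L^2(B)}^2\lesssim s^{1-n}$. Cover $S$ by such caps with bounded overlap. Lemma \ref{main} (1) then shows that
\begin{equation}\label{Phi}
\Phi:=\int_Q|F_\zeta f|^2d\zeta\quad\text{satisfies}\quad\|\Phi\|_\infty\lesssim d^{2\lambda}.
\end{equation}

\textbf{Step 2.} We write down the certificate. By \eqref{window} and parity, $\langle f,\Theta_{k,\zeta}\rangle=0$ unless $k$ is even and $k\leq2d$. Therefore $F_\zeta f$ and $g_\zeta$ are complex polynomials of degree at most $d+r$, both with the parity of $d$. For every $t>0$,
$$t^2\Phi+t^{-2}\nu\pm2p^\sharp=\int_Q\big|tF_\zeta f\pm t^{-1}\overline{g_\zeta}\big|^2d\zeta\in\Sigma_{d+r}.$$
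We add $t^2(\|\Phi\|_{\Sigma_{d+r}}-\Phi)\in\Sigma_{d+r}$ and optimize in $t$. This gives
\begin{equation}\label{cert}
\|p^\sharp\|_{\Sigma_{d+r}}\leq\big(\nu\|\Phi\|_{\Sigma_{d+r}}\big)^{1/2}.
\end{equation}

\textbf{Step 3.} We turn the pointwise bound \eqref{Phi} into a bound for $\|\Phi\|_{\Sigma_{d+r}}$. This is possible because $\Phi$ is very close to a polynomial of degree at most $d$. The function $|F_\zeta f|^2$ is a sum of at most $d^2$ terms of the form
$$\Omega_\zeta^2\,|\ell_\zeta|^{2j}\operatorname{Re}(c\,\ell_\zeta^{j'}),$$
where $j\leq d$, $j'$ is even, $0\leq j'\leq3s$ and $|c|\lesssim A^2$.

We approximate the monomial $u^{2j}$ as in \cite{NR}. If $Z$ is a sum of $2j$ independent random signs, then $\cos^{2j}\theta=\mathbb{E}\cos(Z\theta)$. By Hoeffding's inequality, $\mathbb{P}(|Z|>d/2)\leq2e^{-d/16}$. So on $[-1,1]$, the monomial $u^{2j}$ is within $2e^{-d/16}$ of an even polynomial of degree at most $d/2$.

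We substitute $u=|\ell_\zeta|$ and use that $\Omega_\zeta^2\lesssim e^{d/32}$ on $S$. This gives a decomposition $\Phi=\Phi'+\Phi''$ into real even polynomials with
$$\deg\Phi'\leq2r+\frac d2+3s\leq d,\qquad\|\Phi''\|_\infty\lesssim d^2A^2e^{-d/32}.$$
With $k=d+r$ we have $\Phi'=U_{k,k}\Phi'$ and $\Phi''=U_{k,1}\Phi''$. Since $A\leq d^{4\lambda}$, Lemma \ref{trunc} and \eqref{Phi} yield
$$\|\Phi\|_{\Sigma_{d+r}}\lesssim\|\Phi'\|_\infty+d^\lambda\|\Phi''\|_\infty\lesssim d^{2\lambda}.$$
Inserting this and \eqref{nu} into \eqref{cert}, we conclude that $\|p^\sharp\|_{\Sigma_{d+r}}\lesssim(d/s)^\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cons}]
All forms $1+\epsilon p$ with $p\in\Pc_{2d}$ and $\|p\|_\infty\leq1$ lie in $\Sigma_d$ if and only if $\epsilon\,\gamma_n(d,0)\leq1$. So (1) follows from Theorems \ref{lower} and \ref{upper}, and (2) is immediate from them.

For (3), separation from the closed cone $\Sigma_d$ gives $\|p\|_{\Sigma_d}=\sup_L|L(p)|$, where $L$ runs over the functionals in the statement. Hence $\gamma_n(d,0)$ is the supremum of their norms on $(\Pc_{2d},\|\cdot\|_\infty)$. By the Hahn--Banach theorem, the norm of such a functional is the least total variation of a representing measure.
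\end{proof}

\end{document}
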